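\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\smallskip}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
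\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Entrywise transforms in hyperbolic spaces]{Entrywise transforms of Gram matrices in complex and quaternionic hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entrywise transforms of Gram matrices are known for Euclidean space, the sphere and real hyperbolic space. We determine them for complex and quaternionic hyperbolic space, assuming no regularity, and so answer a question of Belton, Guillot, Khare and Putinar. More generally, we find every matrix-valued function whose transforms have a bounded number of positive eigenvalues, and we compute the best bound. For functions with values in the ground field, this bound is at most three in the complex case and at most five in the quaternionic case, whereas every value occurs in the real case. For forms with two or more positive squares, only affine functions survive. The proofs rest on the replication of test matrices. We also determine how the continuous equivariant self-maps of infinite-dimensional complex hyperbolic space transform distances.
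\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{S1}

A finite configuration of points can be stored as a matrix, and a change of metric then becomes a function applied to each entry. Schoenberg built a theory on this remark. In 1938 he found the functions of the distance which keep Hilbert space embeddable in itself \cite{Sch38}, and four years later he treated the sphere \cite{Sch42}. We recall the second result in the form it took after the work of Rudin and Herz. Here and below, $f[A] := \bigl(f(a_{ij})\bigr)$.

\begin{theorem}[\cite{Sch42,Rudin,Herz}]\label{Tsch}
Let $f$ be a scalar function on the open unit ball of $\R$ or $\C$. The following are equivalent.
\begin{enumerate}
\item The matrix $f[W]$ is positive semidefinite whenever $W$ is positive semidefinite, of any size, with entries in the ball.
\item The function $f$ is the sum of a power series with non-negative coefficients, in $w$ in the real case and in $w$ and $\overline{w}$ in the complex case.
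\end{enumerate}
\end{theorem}

In negative curvature, Gram matrices have exactly one positive eigenvalue and no longer form a convex set. Their study goes back to Krein's screw lines \cite{Krein}. Faraut and Harzallah \cite{FH} described invariant Hilbertian distances on hyperbolic spaces, and Olshanski \cite{Olshanski} classified the unitary representations of the infinite-dimensional Lorentz groups. Monod and Py \cite{MP} showed that fractional powers preserve real hyperbolic kernels. Monod \cite{Monod} obtained the complex counterpart, and Duchesne \cite{Duchesne} showed that such exotic deformations disappear in higher rank.

Recently, Belton, Guillot, Khare and Putinar \cite{BGKP-L} classified the entrywise preservers of Gram matrices in real hyperbolic space. In Section~8 of that paper they ask what happens for the other rank-one symmetric spaces, for matrices of fixed size, and for indefinite structures with a fixed number of positive squares. We take up the first and third of these problems, in the following form.
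\begin{itemize}
\item Which entrywise transforms preserve the Gram matrices of complex, or of quaternionic, hyperbolic space?
\item Which transforms send these matrices to ones with at most $l$ positive eigenvalues?
\item What are the answers when the underlying form has $p \geq 2$ positive squares?
\end{itemize}
All three questions are answered completely. We work in all dimensions at once, so the octonionic plane, which has no higher-dimensional analogue, does not appear. Matrices of fixed size are not treated.

Our main tool comes from an earlier paper of the same four authors \cite{BGKP-N}, on transforms of matrices with a bounded number of negative eigenvalues. There, many copies of a test matrix are placed along a block diagonal. A single eigenvalue of the wrong sign is then replicated until it violates the bound. Direct sums are not available to us, since the entries of a hyperbolic Gram matrix have modulus at least one. We fill the off-diagonal blocks with a second, larger matrix instead, and replication then turns any bound on inertia into monotonicity for the Loewner order.

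\subsection{Preservers of Lorentz--Gram matrices}

Let $\F$ be $\R$, $\C$ or the quaternions $\HH$, and set
\[
U := \{ u \in \F : |u| = 1 \} \qquad \text{and} \qquad \Omega := \{ z \in \F : |z| \geq 1 \}.
\]
We write $n_+(A)$ for the number of positive eigenvalues of a Hermitian matrix $A$, counted with multiplicity. Let $\cL_p$ be the set of Hermitian matrices over $\F$, of all sizes, with unit diagonal and $n_+(A) \leq p$. The members of $\cL_1$ are the \emph{Lorentz--Gram matrices}. They are the Gram matrices of unit vectors for the form $[x,y] = x_0 \overline{y_0} - \sum_{i \geq 1} x_i \overline{y_i}$. Their entries lie in $\Omega$, and $|[x,y]|$ is the hyperbolic cosine of the distance between the points that $x$ and $y$ represent.

For $f[A]$ to be Hermitian we need $f(\overline{z}) = f(z)^*$, and this is assumed of every function below. The \emph{index} of $f$ is
\[
\ind f := \sup \{ n_+( f[A] ) : A \in \cL_1 \}.
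\]
Thus $f : \Omega \to \F$ preserves $\cL_1$ if and only if $f(1) = 1$ and $\ind f = 1$.

A \emph{boundary term} is a function $j$ on $\Omega$ which vanishes for $|z| > 1$ and is positive definite on the group $U$. It need not be continuous on $U$. Let $\cP_\C$ consist of the functions
\begin{equation}\label{EPC}
\psi(z) = j(z) + \sum_{m \in \Z} (z/|z|)^m \int_{[|m|,\infty)} |z|^{-s} \, d\mu_m(s),
\end{equation}
where $j$ is a boundary term and the $\mu_m$ are non-negative measures whose masses have a finite sum. A \emph{L\'evy--Khintchine function} is one of the form
\[
h(r) = a + b \log r + \int_{(0,\infty)} (1 - r^{-s}) \, d\mu(s) \qquad (r \geq 1),
\]
where $a \in \R$, $b \geq 0$, $\mu \geq 0$ and $\int \min\{1,s\} \, d\mu(s) < \infty$.

\begin{theorem}\label{Tcomplex}
Let $\F = \C$ and $f : \Omega \to \C$. The following are equivalent.
\begin{enumerate}
\item The transform $f[-]$ preserves the complex Lorentz--Gram matrices.
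\item We have $f(1) = 1$ and, for some $\psi \in \cP_\C$, the function $f + \psi$ equals $c z$, $c \overline{z}$ or $h(|z|)$, where $c > 0$ and $h$ is a L\'evy--Khintchine function.
\end{enumerate}
\end{theorem}

For the quaternionic case we embed $\HH$ in $M_2(\C)$ in the usual way, so that $U = SU(2)$. Let $\pi_\ell$ denote the $\ell$th symmetric power of $\C^2$. Let $\cP_\HH$ consist of the $\HH$-valued functions of the form
\begin{equation}\label{EPH}
\psi(q) = j(q) + a + \sum_{\ell \geq 0} \int_{[\ell+2,\infty)} |q|^{-s} \sum_{x,y=1}^{\ell+1} \pi_\ell(q/|q|)_{xy} \, dM_\ell(s)_{xy}.
\end{equation}
Here $j$ is a boundary term and $a \geq 0$. Each $M_\ell$ is a measure whose values are positive semidefinite matrices with $2 \times 2$ blocks $(M_\ell)_{xy}$, and the masses of the measures $\tr M_\ell$ have a finite sum. The simplest examples are $|q|^{-s}$ for $s \geq 2$ and $q |q|^{-s-1}$ for $s \geq 3$.

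\begin{theorem}\label{Tquat}
Let $\F = \HH$ and $f : \Omega \to \HH$. The following are equivalent.
\begin{enumerate}
\item The transform $f[-]$ preserves the quaternionic Lorentz--Gram matrices.
\item We have $f(1) = 1$ and, for some $\psi \in \cP_\HH$, the function $f + \psi$ is either a positive constant or $q \mapsto \overline{\alpha} q \alpha$ with $\alpha \in \HH \setminus \{0\}$.
\end{enumerate}
\end{theorem}

The freedom thus shrinks as the field grows. Real preservers may grow like any power $r^\lambda$ with $0 < \lambda \leq 1$. Complex preservers grow linearly or at most logarithmically, and quaternionic ones grow linearly or are bounded. Allowing more positive eigenvalues gains very little.

\begin{theorem}\label{Tbounded}
Let $\F = \C$ or $\HH$ and $f : \Omega \to \F$. Then $\ind f = 0$ if and only if $-f \in \cP_\F$. The index is finite if and only if, for some $\psi \in \cP_\F$,
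\[
f(z) + \psi(z) = \begin{cases}
c z + c' \overline{z} + h(|z|) & \text{if } \F = \C,\\[1ex]
a + \sum_{i=1}^4 \overline{\alpha_i} z \alpha_i & \text{if } \F = \HH,
\end{cases}
\]
where $a$, $c$, $c' \geq 0$, $\alpha_i \in \HH$ and $h$ is a L\'evy--Khintchine function. The finite values taken by the index are exactly $0, 1, \ldots, 1 + \dim_\R \F$.
\end{theorem}

\subsection{A unifying theorem}

These three results follow from one statement about matrix-valued functions, valid over all three fields. To each irreducible unitary representation $\pi$ of $U$, of dimension $d_\pi$, we attach the following data.
\begin{equation}\label{Etable}
\begin{array}{c|c|c|c|c}
\F & \pi & \Sigma_\pi & s_\pi & \pi \text{ is \emph{twisted}} \\ \hline
\R & \text{either character} & (0,1] & 0 & \text{never} \\
\C & u \mapsto u^\tau & \{ |\tau| \} \cap (0,1] & |\tau| & \text{if } \tau \neq 0 \\
\HH & \pi_\ell & \{1\} \text{ if } \ell = 1, \text{ else } \emptyset & \ell + 2 & \text{if } \ell \neq 0
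\end{array}
\end{equation}

\begin{definition}\label{Dadm}
A function $g$ on $[1,\infty)$, with Hermitian matrices as values, is \emph{$\pi$-admissible} if
\begin{equation}\label{Eadm}
g(r) = \sum_{\lambda \in \Sigma_\pi} r^\lambda C_\lambda + g^\circ(r), \qquad
g^\circ(r) = G + L \log r + \int_{(0,\infty)} (1 - r^{-s}) \, dM(s).
\end{equation}
Here the sum is finite, $G$ is Hermitian, the matrices $C_\lambda$ and $L$ and the measure $M$ are positive semidefinite, $\int \min\{1,s\} \, d\tr M(s) < \infty$, and
\begin{enumerate}
\item[(a)] $M$ vanishes on $(0, s_\pi)$;
\item[(b)] $L = 0$ if $s_\pi > 0$;
\item[(c)] $g^\circ(r) \to 0$ as $r \to \infty$ if $\pi$ is twisted.
\end{enumerate}
The function $g^\circ$ is non-decreasing and $O(1 + \log r)$, so we may define
\[
\iota(g) := \sum_\lambda \rank C_\lambda + \lim_{r \to \infty} n_+\bigl( g^\circ(r) \bigr).
\]
\end{definition}

\begin{utheorem}\label{TA}
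Let $k : \Omega \to M_d(\C)$. The following are equivalent.
\begin{enumerate}
\item The index of $k$ is finite.
\item We have $k = k_+ - j$, where $j$ is a boundary term, $k_+$ is continuous, and for every irreducible $\pi$ the Fourier coefficient
\[
g_\pi(r) := \int_U \overline{\pi(u)} \otimes k_+(r u) \, du
\]
is $\pi$-admissible.
\end{enumerate}
In this case $\ind k = \sum_\pi d_\pi \, \iota(g_\pi)$.
\end{utheorem}

The bar denotes entrywise conjugation and $du$ is normalized Haar measure. At most three terms of the last sum are non-zero. Over $\R$, the function $|x|^{\lambda_1} + \cdots + |x|^{\lambda_l}$ has index $l$ for distinct $\lambda_i \in (0,1]$, so there is no bound like that of Theorem~\ref{Tbounded}.

Two special cases of Theorem~\ref{TA} are not new. The real scalar case of index one is the subject of \cite{BGKP-L}. Continuous functions of index zero are negatives of positive definite kernels, and their description belongs to the theory in \cite{FH,Olshanski}. The gap $s_\pi \geq 2$ over $\HH$ reflects Kostant's theorem that $Sp(1,n)$ has property~(T) for $n \geq 2$ \cite{Kostant}. None of these results is used below.

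\subsection{Equivariant maps and several positive squares}

Let $X$ be the separable, infinite-dimensional complex hyperbolic space. Triples of its points have a second invariant besides distances, the Cartan argument. We call a map $\Phi : X \to X$ \emph{equivariant} if for every holomorphic isometry $\gamma$ there is a holomorphic isometry $\gamma'$ with $\Phi \circ \gamma = \gamma' \circ \Phi$.

\begin{utheorem}\label{TB}
A continuous equivariant map $\Phi : X \to X$ multiplies all Cartan arguments by a real constant $\tau$, and $\cosh d(\Phi x, \Phi y) = g\bigl( \cosh d(x,y) \bigr)$ for some function $g$. The pairs $(\tau, g)$ which occur are exactly those with $g(1) = 1$ such that either
\begin{enumerate}
\item $\tau = 0$ and $g$ is a L\'evy--Khintchine function, or
\item $0 < |\tau| \leq 1$ and $g(r) = c \, r^{|\tau|} - \int_{[|\tau|,\infty)} r^{-s} \, d\mu(s)$, where $c > 0$ and $\mu$ is a finite non-negative measure.
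\end{enumerate}
\end{utheorem}

The maps in (2) with $\mu = 0$ are due to Monod \cite{Monod}. He also classified the irreducible self-representations of the isometry group that satisfy a compatibility condition for the real subgroup. Theorem~\ref{TB} assumes neither irreducibility nor compatibility. We make no claim about maps which transform distances without being equivariant.

Finally, for $p \geq 2$ the entries of matrices in $\cL_p$ are unrestricted. We define $\ind_p$ in the same way as $\ind$, with $\cL_p$ in place of $\cL_1$.

\begin{utheorem}\label{TC}
Let $p \geq 2$ and $k : \F \to M_d(\C)$. The following are equivalent.
\begin{enumerate}
\item The quantity $\ind_p k$ is finite.
\item We have $k = k(0) + \Lambda$, where $\Lambda$ is real linear and $\Lambda[-]$ preserves positive semidefiniteness.
\end{enumerate}
In this case $\ind_p k = n_+\bigl( k(0) \bigr) + p \ind \Lambda$. In particular, $f : \F \to \F$ preserves $\cL_p$ if and only if $f \equiv 1$ or $f(z) = 1 - c + c \, \sigma(z)$, where $c \geq 1$ and $\sigma$ is an automorphism of the real algebra $\F$.
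\end{utheorem}

\subsection{Organization of the paper}

Section~\ref{S2} contains the replication argument and its first consequence, automatic continuity. In Section~\ref{S3} we prove Theorem~\ref{TA} and deduce Theorems~\ref{Tcomplex}--\ref{Tbounded}. Theorems~\ref{TB} and~\ref{TC} are proved in Sections~\ref{S4} and~\ref{S5}. An appendix supplies an integral formula needed over the quaternions.

\subsection{Notation}

We write $\succeq$ for the Loewner order, $I$ for an identity matrix and $J$ for a square matrix of ones. A \emph{compression} of $A$ is a matrix $T^* A T$. We use freely that $n_+$ is monotone, subadditive and lower semicontinuous, and that it does not increase under compression. These facts and the spectral theorem hold over $\HH$ as well, and the embedding in $M_2(\C)$ doubles multiplicities \cite{Zhang}.

\section{Replication of test matrices}\label{S2}

The proof of Theorem~\ref{TA} has four ingredients:
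\begin{itemize}
\item[(a)] the replication trick of \cite{BGKP-N}, which yields Loewner monotonicity;
\item[(b)] the Bernstein--Widder theorem, which converts monotonicity into a superposition of powers;
\item[(c)] a few test matrices, which decide what powers can occur;
\item[(d)] a Vandermonde argument, again in the manner of \cite{BGKP-N}, which counts positive eigenvalues.
\end{itemize}
This section is devoted to the first.

Let $\cM_p$ be the set of Hermitian matrices over $\F$ with $n_+ \leq p$ and all diagonal entries at least $1$. Let $\cW$ be the set of positive semidefinite matrices over $\F$ with diagonal entries less than $1$. A matrix $A \in \cM_1$ has the form $x x^* - P$ with $P \succeq 0$. Writing $x_i = t_i u_i$, with $t_i > 0$ and $u_i \in U$, we obtain
\begin{equation}\label{Enormal}
a_{ij} = u_i \, t_i t_j (1 - w_{ij}) \, \overline{u_j}, \qquad \text{where } W = (w_{ij}) \in \cW.
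\end{equation}
Let $\cN$ be the set of \emph{normalized} matrices, those $A \in \cM_1$ which have such a representation with every $u_i = 1$. Their entries have positive real part.

\begin{lemma}\label{Lrep}
Let $\mathcal{C}$ be $\cM_p$ or $\cN$. Suppose $n_+(k[A]) \leq l$ for every $A \in \mathcal{C}$ with unit diagonal, and let $B \in \mathcal{C}$.
\begin{enumerate}
\item We have $n_+(k[B]) \leq l$.
\item If $P \succeq 0$ and the diagonal entries of $B - P$ are at least $1$, then $k[B] \succeq k[B - P]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $P$ as in (2) and $n \geq 2$, the block matrix
\begin{equation}\label{Erep}
R_n := J_n \otimes B - I_n \otimes P
\end{equation}
lies in $\mathcal{C}$. It has $n$ copies of $B - P$ on its diagonal and $B$ elsewhere. Put $D := k[B] - k[B-P]$. Then $k[R_n] = J_n \otimes k[B] - I_n \otimes D$, which is unitarily equivalent to
\[
( n \, k[B] - D ) \oplus (-D)^{\oplus (n-1)}.
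\]
First take $P$ diagonal, such that $B - P$ has unit diagonal. Then so does $R_n$, and hence $n_+( k[B] - D/n ) \leq l$. Letting $n \to \infty$ proves (1).

For general $P$, apply (1) to $R_{l+2}$. It shows that $l + 1$ copies of $-D$ have at most $l$ positive eigenvalues between them, so $D \succeq 0$.
\end{proof}

We shall often use the following elementary fact:
\begin{equation}\label{E2x2}
\begin{bmatrix} Y & Z \\ Z^* & Y \end{bmatrix} \succeq 0 \quad \text{implies} \quad \| Z \| \leq \| Y \|.
\end{equation}

\begin{lemma}\label{Lcont}
A function $k : \Omega \to M_d(\C)$ has finite index if and only if $k = k_+ - j$, where $j$ is a boundary term and $k_+$ is continuous with finite index. In this case $\ind k = \ind k_+$.
\end{lemma}

\begin{proof}
Suppose $\ind k < \infty$. By Lemma~\ref{Lrep}(2), $k$ is non-decreasing on $[1,\infty)$, so this restriction has only countably many discontinuities. Given $|z| > 1$, choose a point of continuity $a \in (1, |z|)$. If $|\eta| \leq \delta$ and $a + 2\delta \leq |z|$, then the matrices
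\[
\begin{bmatrix} a + \delta & z + \eta \\ \overline{z} + \overline{\eta} & a + \delta \end{bmatrix} \succeq \begin{bmatrix} a & z \\ \overline{z} & a \end{bmatrix}
\]
both lie in $\cM_1$. Hence $\| k(z+\eta) - k(z) \| \leq \| k(a+\delta) - k(a) \|$, and $k$ is continuous at $z$.

Next, let $Y = (u_i \overline{u_j})$ with $u_i \in U$. Lemma~\ref{Lrep}(2) gives $k[rY] \succeq k[r'Y]$ for $r \geq r' \geq 1$. In size two this yields $\| k(ru) - k(r'u) \| \leq \| k(r) - k(r') \|$, so $k(ru)$ converges uniformly on $U$ as $r \downarrow 1$. Therefore $k_+(z) := \lim_{r \downarrow 1} k(rz)$ is continuous on $\Omega$. The function $j := k_+ - k$ vanishes off $U$ and satisfies $j[Y] \succeq 0$, so it is a boundary term. Since $k_+[A] = \lim_{r \downarrow 1} k[rA]$, Lemma~\ref{Lrep}(1) gives $\ind k_+ \leq \ind k$.

It remains to show that $j[A] \succeq 0$ for every boundary term $j$ and every $A \in \cL_1$, since then $\ind( k_+ - j ) \leq \ind k_+$. In \eqref{Enormal}, write $w_{ij} = \langle v_i, v_j \rangle$, so that $t_i^{-2} = 1 - \|v_i\|^2$. We have
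\[
|1 - w_{ij}| \geq 1 - \|v_i\| \|v_j\| \geq (t_i t_j)^{-1},
\]
with equality throughout exactly when $v_i = v_j$. So $|a_{ij}| = 1$ if and only if $v_i = v_j$, and then $a_{ij} = u_i \overline{u_j}$. After reordering, $j[A]$ is thus a direct sum of positive semidefinite blocks.
\end{proof}

\section{Transforms with finitely many positive squares}\label{S3}

Until the proof of Theorem~\ref{TA}, we fix $\pi$ as in \eqref{Etable} and consider only arguments with positive real part. When $\F = \C$ we may therefore allow any real $\tau$, setting $\pi(e^{i\theta}) := e^{i\tau\theta}$ for $|\theta| < \pi/2$. This will be needed for Theorem~\ref{TB}.

\subsection{Pure powers}

For $\lambda \in \R$, let
\[
e_\lambda(z) := |z|^\lambda \pi(z/|z|) \qquad \text{and} \qquad D_\lambda(w) := I - e_\lambda(1-w).
\]
If $A \in \cN$ then, by \eqref{Enormal},
\begin{equation}\label{Econg}
e_\lambda[A] \ \text{ is congruent to } \ J \otimes I - D_\lambda[W].
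\end{equation}

\begin{lemma}\label{Lpowers}
Let $\lambda$, $s > 0$.
\begin{enumerate}
\item We have $D_\lambda[W] \succeq 0$ for all $W \in \cW$ if and only if $\lambda \in \Sigma_\pi$.
\item If $D_{-s}[W] \preceq 0$ for all $W \in \cW$, then $s \geq s_\pi$. If $s \geq s_\pi$, then $e_{-s}[A] \succeq 0$ for all $A \in \cN$.
\item If $\F = \HH$, then $( -\log|1 - w_{ij}| ) \not\succeq 0$ for some $W \in \cW$.
\item If $\pi$ is twisted, then $D_0[W]$ has eigenvalues of both signs for some $W \in \cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (4), take $W$ of size two with $w_{12}$ small and non-real. Then $D_0[W]$ is non-zero and has zero trace.

If $\F = \R$, then (1) and (2) follow from the binomial series, Theorem~\ref{Tsch} and \eqref{Econg}.

If $\F = \C$, then $e_\lambda(1-w) = (1-w)^\alpha (1-\overline{w})^\beta$, with $\alpha = (\lambda+\tau)/2$ and $\beta = (\lambda-\tau)/2$. Thus
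\[
D_\lambda(w) = \alpha w + \beta \overline{w} - \alpha\beta \, w \overline{w} + \tfrac12 \alpha(1-\alpha) w^2 + \tfrac12 \beta(1-\beta) \overline{w}^2 + \cdots.
\]
All coefficients are non-negative if and only if $\alpha$, $\beta \in [0,1]$ and $\alpha\beta = 0$, that is, $\lambda = |\tau| \leq 1$. With $\lambda$ replaced by $-s$, all are non-positive if and only if $\alpha$, $\beta \leq 0$, that is, $s \geq |\tau|$. Theorem~\ref{Tsch} and \eqref{Econg} now give (1) and (2).

Henceforth $\F = \HH$ and $\pi = \pi_\ell$. On the complex unit circle, $\pi_\ell$ is the sum of the characters $u^\tau$ with $\tau = \ell, \ell-2, \ldots, -\ell$. By the complex case, the condition in (1) forces $\lambda = |\tau| \leq 1$ for each of these, so $\ell = \lambda = 1$. For these values $D_1(w) = w$, which proves (1).

Next, let $\phi$ be smooth, with $\phi(1) = 0$, and suppose $\bigl( \phi(|1 - w_{ij}|) \bigr) \succeq 0$ for all $W \in \cW$. Taking $W = ( \epsilon u_i \overline{u_j} )$ and averaging over $U$, we see that
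\[
0 \leq \int_U \phi( |1 - \epsilon u| ) \, du = \frac{\epsilon^2}{8} \bigl( \phi''(1) + 3 \phi'(1) \bigr) + o(\epsilon^2),
\]
by the formula for the Laplacian of a radial function on $\R^4$. The bracket equals $-2$ for $\phi(r) = -\log r$ and $s(s-2)$ for $\phi(r) = r^{-s} - 1$. This proves (3), and the first claim of (2) when $\ell = 0$.

Now let $\kappa := (s+\ell)/2$. Regarding $z \in \HH$ as a $2 \times 2$ matrix, we have
\begin{equation}\label{Edet}
e_{-s}(z) = (\det z)^{-\kappa} \pi_\ell(z).
\end{equation}
Suppose $\ell \geq 1$ and $D_{-s}[W] \preceq 0$ for all $W$. Then
\[
-D_{-s}(\epsilon w) = \epsilon \Psi(w) + O(\epsilon^2), \qquad \text{where } \Psi(Y) := \kappa (\tr Y) I - d\pi_\ell(Y)
\]
is complex linear on $M_2(\C)$. Hence $\bigl( \Psi( Y_a Y_b^* ) \bigr)_{a,b} \succeq 0$ for all quaternions $Y_a$. As $\HH$ spans $M_2(\C)$ over $\C$, the same holds for all $Y_a \in M_2(\C)$. Choosing matrix units $Y_a = E_{a1}$ shows that $\bigl( \Psi(E_{ab}) \bigr)_{a,b=1}^2 \succeq 0$.

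Realize $\pi_\ell$ on forms of degree $\ell$ in $x_1$ and $x_2$, with the invariant inner product for which $x_a$ and $\partial_a$ are adjoint. Then $d\pi_\ell(E_{ab}) = x_a \partial_b$. Let $h$ be a unit vector of degree $\ell - 1$, so that $\sum_a \partial_a (x_a h) = (\ell+1) h$. Testing on the vector $(x_1 h, x_2 h)$ gives
\[
0 \leq \kappa \sum_a \| x_a h \|^2 - \Bigl\| \sum_a \partial_a (x_a h) \Bigr\|^2 = \kappa (\ell+1) - (\ell+1)^2.
\]
Thus $\kappa \geq \ell + 1$, which means that $s \geq \ell + 2$.

Conversely, let $\ell \geq 0$ and $s > \ell + 2$. By \eqref{Edet} and Lemma~\ref{Lgamma}, the block matrix $\bigl( e_{-s}(1 - w_{ij}) \bigr)$ is an integral, against a positive measure, of the matrices
\[
\bigl( e^{\tr( S w_{ij} )} \bigr)_{i,j} \otimes \pi_\ell( \adj S ),
\]
where $S$ runs over the positive definite matrices in $M_2(\C)$. Each is positive semidefinite, by the Schur product theorem, because $( \tr S w_{ij} ) \succeq 0$. Hence $e_{-s}[A] \succeq 0$ for all $A \in \cN$. The case $s = \ell + 2$ follows by continuity.
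\end{proof}

\subsection{A single Fourier component}

A continuous function $F$ on an open interval is \emph{exponentially convex} if all matrices $\bigl( F( (x_a + x_b)/2 ) \bigr)_{a,b}$ are positive semidefinite. The Bernstein--Widder theorem \cite{Widder} states that this holds exactly when $F(x) = \int_\R e^{\lambda x} \, d\rho(\lambda)$ for a non-negative measure $\rho$. We also recall that a signed measure is determined by its Laplace transform on any open interval of absolute convergence.

\begin{proposition}\label{Pone}
Let $g$ be a continuous function on $[1,\infty)$ with Hermitian values, and let $k(z) := \pi(z/|z|) \otimes g(|z|)$. Then
\[
l := \sup \{ n_+(k[A]) : A \in \cN \cap \cL_1 \}
\]
is finite if and only if $g$ is $\pi$-admissible. In this case $l = d_\pi \, \iota(g)$.
\end{proposition}

\begin{proof}
In Steps 1 to 5 we assume that $l$ is finite. Fix a vector $v$ and put $\phi(x) := v^* g(e^x) v$ for $x \geq 0$.

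\step{Step 1: The derivative $\phi'$ is the Laplace transform of a non-negative measure $\nu$.}

Let $W \in \cW$ and let $\zeta = (\zeta_i)$ with $\zeta_i \in \C^{d_\pi}$. Write $1 - w_{ij} = e^{y_{ij}} \omega_{ij}$, with $y_{ij} \in \R$ and $\omega_{ij} \in U$. For $x > x_0 := -\log( 1 - \max_i w_{ii} )$, define
\[
F(x) := \sum_{i,j} \zeta_i^* \bigl( \phi(x) I - \phi(x + y_{ij}) \pi(\omega_{ij}) \bigr) \zeta_j.
\]
Given points $x_a > x_0$, let $T := ( e^{(x_a + x_b)/2} )$. We apply Lemma~\ref{Lrep}(2) with $B = T \otimes J$ and $P = T \otimes W$, and compress by $\zeta \otimes v$. This shows that $F$ is exponentially convex, so
\begin{equation}\label{EF}
F(x) = \int_\R e^{\lambda x} \, d\rho(\lambda) \qquad \text{for some } \rho \geq 0.
\end{equation}

Taking $W$ of size one, we find that $\phi(x) - \phi(x-t)$ is exponentially convex on $(t,\infty)$ for every $t > 0$. In the identity
\[
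\epsilon \phi(x) = \int_0^\epsilon \bigl( \phi(x) - \phi(x-t) \bigr) \, dt + \int_{x-\epsilon}^x \phi(t) \, dt \qquad (x > \epsilon),
\]
the first integral is exponentially convex, hence smooth, and the second is $C^1$. So $\phi$ is $C^1$ on $(0,\infty)$. As a limit of difference quotients, $\phi'$ is exponentially convex, say $\phi'(x) = \int e^{\lambda x} \, d\nu(\lambda)$.

By polarization and uniqueness, $\nu = v^* N v$ for a positive semidefinite matrix measure $N$ that is independent of $v$. Integrating from $0$, we obtain
\begin{equation}\label{EN}
g(r) = g(1) + \int_\R \frac{r^\lambda - 1}{\lambda} \, dN(\lambda),
\end{equation}
where the integrand means $\log r$ at $\lambda = 0$. The measure $N$ is finite on compact sets, and convergence of \eqref{EN} shows that $|\lambda|^{-1}$ is integrable on $(-\infty,-1]$.

\step{Step 2: The support of $\nu$ lies in $(-\infty, -s_\pi] \cup \{0\} \cup \Sigma_\pi$.}

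We compute $F'$ from its definition and from \eqref{EF}. Uniqueness gives
\begin{equation}\label{Ekey}
\zeta^* D_\lambda[W] \zeta \; d\nu(\lambda) = \lambda \, d\rho(\lambda).
\end{equation}
The density on the left is continuous in $\lambda$. It is therefore non-negative at each positive point of the support of $\nu$, and non-positive at each negative one. As $W$ and $\zeta$ are arbitrary, parts (1) and (2) of Lemma~\ref{Lpowers} prove the claim.

\step{Step 3: The support of $\nu$ contains at most $l$ positive points.}

For a real polynomial $R(y) = \sum_a R_a y^a$, let $g\langle R \rangle := \sum_a R_a \, g(e^a)$. Given real polynomials $p_i$, the block matrix $( g\langle p_i p_j \rangle )$ is a compression of $( g(e^{a+b}) )_{a,b}$. Since $(e^{a+b}) \in \cN$, Lemma~\ref{Lrep}(1) gives
\begin{equation}\label{Ehankel}
d_\pi \, n_+\bigl( ( g\langle p_i p_j \rangle )_{i,j} \bigr) \leq l.
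\end{equation}
Suppose the support contains $m$ positive points. On the $m$-dimensional space of real polynomials $q$ with $\deg q \leq m$ and $q(1) = 0$, consider the quadratic form
\[
v^* g\langle y^{2n} q^2 \rangle v = \int_{\lambda \neq 0} e^{2n\lambda} q(e^\lambda)^2 \lambda^{-1} \, d\nu(\lambda).
\]
The integral over $\lambda > 0$ increases with $n$. It is positive definite, because a non-zero $q$ has at most $m - 1$ roots other than $1$. The integral over $\lambda < 0$ tends to zero, by dominated convergence. So the form is positive definite for large $n$, and $m \leq l$ by \eqref{Ehankel}.

\step{Step 4: The function $g$ is $\pi$-admissible.}

Let $C_\lambda := N(\{\lambda\})/\lambda$ for $\lambda > 0$, let $L := N(\{0\})$, and let $dM(s) := s^{-1} dN(-s)$ for $s > 0$. By Steps 2 and 3, with $v$ running over a basis, equation \eqref{EN} takes the form \eqref{Eadm} and condition (a) holds.

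Conditions (b) and (c) concern only the case $s_\pi > 0$. Then the support of $\nu$ does not accumulate at $0$, so
\[
\phi(x) = a + b x + \int_{\lambda \neq 0} e^{\lambda x} \lambda^{-1} \, d\nu(\lambda)
\]
for some $a \in \R$, where $b = v^* L v \geq 0$. We substitute this in the definition of $F$ and use \eqref{EF} and \eqref{Ekey}. The integrals over $\lambda \neq 0$ cancel, leaving
\[
(a + bx) \, \zeta^* D_0[W] \zeta - b \sum_{i,j} y_{ij} \, \zeta_i^* \pi(\omega_{ij}) \zeta_j = \rho(\{0\}) \geq 0 \qquad (x > x_0).
\]
If $\pi$ is twisted, then Lemma~\ref{Lpowers}(4) gives first $b = 0$ and then $a = 0$. Otherwise $\F = \HH$, $\ell = 0$ and $D_0 = 0$, and Lemma~\ref{Lpowers}(3) gives $b = 0$. When $b = 0$, we have $a = \lim_{r \to \infty} v^* g^\circ(r) v$. As $v$ is arbitrary, (b) and (c) follow.

\step{Step 5: We have $l \geq d_\pi \, \iota(g)$.}

Let $\lambda_1$, \ldots, $\lambda_m$ be the exponents in \eqref{Eadm}. By interpolation, choose real polynomials $p_0$, \ldots, $p_m$ such that $p_i(e^{\lambda_j}) = \delta_{ij}$ for $1 \leq j \leq m$, and $p_0(1) = 1$. We apply \eqref{Ehankel} to $y^{n'} p_0$ and the polynomials $e^{-n\lambda_i} y^n p_i$ for $1 \leq i \leq m$. Since $g^\circ(e^x) = O(1+x)$, as $n \to \infty$ the block matrix converges to
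\[
g^\circ\langle R \rangle \oplus C_{\lambda_1} \oplus \cdots \oplus C_{\lambda_m}, \qquad \text{where } R := y^{2n'} p_0^2.
\]
There is a constant $c$ such that $p_0(e^{-s})^2 \leq e^{cs}$ for all $s \geq 0$. Then $R(e^{-s}) \leq e^{-(2n'-c)s}$, with equality at $s = 0$, and so $R'(1) \geq 2n' - c$. For $2n' \geq c$, it follows that
\[
g^\circ\langle R \rangle = G + R'(1) L + \int \bigl( 1 - R(e^{-s}) \bigr) \, dM(s) \succeq g^\circ( e^{2n'-c} ).
\]
Letting $n' \to \infty$ proves the claim.

\step{Step 6: If $g$ is $\pi$-admissible, then $l \leq d_\pi \, \iota(g)$.}

Let $A \in \cN$. By \eqref{Econg} and Lemma~\ref{Lpowers}(1), each term $r^\lambda C_\lambda$ contributes at most $d_\pi \rank C_\lambda$ positive eigenvalues to $k[A]$. If $\pi$ is twisted, then $g^\circ(r) = -\int r^{-s} \, dM(s)$, and this term contributes none, by Lemma~\ref{Lpowers}(2).

If $\pi$ is not twisted, then $d_\pi = 1$. For $\epsilon > 0$, let
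\[
g_\epsilon(r) := G + \frac{1 - r^{-\epsilon}}{\epsilon} L + \int_{(\epsilon,\infty)} (1 - r^{-s}) \, dM(s).
\]
Lemma~\ref{Lpowers}(2), with (a) and (b), gives $\bigl( g_\epsilon(|a_{ij}|) \bigr) \preceq J \otimes g_\epsilon(\infty)$. For $r \geq e^{1/\epsilon}$, we also have
\[
g^\circ(r) \succeq G + \epsilon^{-1} L + \int_{(\epsilon,\infty)} (1 - r^{-s}) \, dM(s),
\]
and the right side tends to $g_\epsilon(\infty)$ as $r \to \infty$. Hence $\bigl( g_\epsilon(|a_{ij}|) \bigr)$ has at most $\lim_r n_+( g^\circ(r) )$ positive eigenvalues. Since $g_\epsilon \to g^\circ$ pointwise as $\epsilon \downarrow 0$, the proof is complete.
\end{proof}

\subsection{The proofs}

From now on, $\pi$ runs over the irreducible representations of $U$.

\begin{proof}[Proof of Theorem~\ref{TA}]
By Lemma~\ref{Lcont}, we may assume that $k$ is continuous. The functions $g_\pi$ are then continuous and Hermitian. Let $k_\pi(z) := \pi(z/|z|) \otimes g_\pi(|z|)$. The factors $u_i$ in \eqref{Enormal} change $k_\pi[A]$ only by a unitary conjugation, so Proposition~\ref{Pone} computes $\ind k_\pi$. It remains to prove that
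\begin{equation}\label{Esum}
\ind k = \sum_\pi \ind k_\pi.
\end{equation}

Let $A \in \cL_1$. For any finite set of $u$, $v \in U$, the matrix $( u \, a_{ij} \overline{v} )$ indexed by $(i,u)$ and $(j,v)$ lies in $\cL_1$. By approximating integrals with sums, we see that $\ind k$ bounds $n_+$ for every finite matrix obtained by integrating the kernel $k( u \, a_{ij} \overline{v} )$ against continuous functions of $u$ and $v$. For $z = r\omega$ with $\omega \in U$, the substitution $u' = u \omega \overline{v}$ and Schur orthogonality give
\[
\int_U \int_U \overline{\pi(u)_{ac}} \; k( u z \overline{v} ) \; \pi'(v)_{be} \, du \, dv = \delta_{\pi\pi'} \, d_\pi^{-1} \, \pi(\omega)_{ce} \, g_\pi(r)_{ab},
\]
where $g_\pi(r)_{ab}$ denotes a $d \times d$ block. Hence $\sum_\pi n_+( k_\pi[A] ) \leq \ind k$. Any two members $xx^* - P$ and $x'x'^* - P'$ of $\cL_1$ are principal submatrices of a third, obtained by concatenating $x$ and $x'$ and using $P \oplus P'$. This gives the inequality $\geq$ in \eqref{Esum}.

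For the reverse inequality, note that the $\pi$-component of $k$ is
\[
k^\pi(r\omega) := d_\pi \sum_{a,b} \pi(\omega)_{ab} \, g_\pi(r)_{ab},
\]
and that $k^\pi[A]$ is a compression of $k_\pi[A]$. As a function of $\omega$, this component is a spherical harmonic of some degree $|\pi|$ on the sphere $U$. Abel summation of the Fourier series therefore gives
\begin{equation}\label{Eabel}
k(z) = \lim_{t \uparrow 1} \sum_\pi t^{|\pi|} k^\pi(z).
\end{equation}
Subadditivity and lower semicontinuity of $n_+$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Tcomplex}, \ref{Tquat} and~\ref{Tbounded}]
The series in \eqref{EPC} and \eqref{EPH} converge uniformly, so their Fourier coefficients can be read off. By Theorem~\ref{TA}, $\psi[A] \succeq 0$ whenever $\psi \in \cP_\F$ and $A \in \cL_1$. Each of the functions $cz$, $c\overline{z}$ and $h(|z|)$ over $\C$, and $a$ and $\overline{\alpha} z \alpha$ over $\HH$, has index at most one. This proves that the stated forms are sufficient. For necessity, let $f$ have finite index.

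Suppose $\F = \C$. By Theorem~\ref{TA}, the coefficient $g_0 = h$ is a L\'evy--Khintchine function. For $m \neq 0$,
\[
g_m(r) = c_m r - \int_{[|m|,\infty)} r^{-s} \, d\mu_m(s),
\]
where $c_m \geq 0$ vanishes unless $m = \pm 1$. The masses of the $\mu_m$ have a finite sum, by \eqref{Eabel} at $z = 1$ and monotone convergence. Thus $f = c_1 z + c_{-1} \overline{z} + h(|z|) - \psi$ with $\psi \in \cP_\C$, and
\[
\ind f = \bone_{c_1 > 0} + \bone_{c_{-1} > 0} + \bone_{\sup h > 0},
\]
where $\bone$ denotes an indicator. If $\sup h \leq 0$, then $-h(|z|) \in \cP_\C$, and this term can be absorbed in $\psi$. All claims over $\C$ follow.

Suppose $\F = \HH$, and apply Theorem~\ref{TA} with $d = 2$. The coefficient $g_0(r)$ is a Hermitian quaternion, so is real, and it tends to a finite limit $a$. The only possible growing term is $r C_1$, in the coefficient of $\pi_1$. Arguing as before, we obtain $f = a + \Lambda - \psi$, where $\Lambda$ is real linear and $\psi$ has the form \eqref{EPH} with zero constant. As $\Lambda(q) = \lim_{t \to \infty} f(tq)/t$, both $\Lambda$ and $\psi$ take values in $\HH$.

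Let $e_1$, \ldots, $e_4$ be the standard basis of $\HH$. Every real-linear map on $\HH$ has a unique expression $q \mapsto \sum \gamma_{xy} \overline{e_x} q e_y$ with real $\gamma_{xy}$. The condition $\Lambda(\overline{q}) = \overline{\Lambda(q)}$ makes $(\gamma_{xy})$ symmetric. Diagonalizing, we get
\[
\Lambda(q) = \sum_{i=1}^4 \gamma_i \, \overline{\beta_i} q \beta_i
\]
for an orthonormal basis $(\beta_i)$ of $\HH$. Now $\int_U \overline{\pi_1(u)} \otimes \pi_1(u) \, du$ is the projection onto the invariant unit vector $\xi \in \C^2 \otimes \C^2$. Therefore $C_1$ has eigenvalues $\gamma_i$, with orthonormal eigenvectors $(I \otimes \beta_i^*) \xi$. It follows that every $\gamma_i \geq 0$, and we set $\alpha_i := \gamma_i^{1/2} \beta_i$. Halving the complex count in Theorem~\ref{TA} gives the quaternionic index
\begin{equation}\label{Equatind}
\ind f = \bone_{a > 0} + \#\{ i : \alpha_i \neq 0 \}.
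\end{equation}
If $a \leq 0$, the constant can be absorbed in $\psi$. All claims over $\HH$ follow.
\end{proof}

\section{Equivariant maps of complex hyperbolic space}\label{S4}

We realize $X$ as the open unit ball of complex $\ell^2$. The point $x$ is represented by the unit vector $(1,x)/\sqrt{1 - \|x\|^2}$, with Gram kernel
\[
a(x,y) = \frac{1 - \langle x, y \rangle}{\sqrt{ (1 - \|x\|^2)(1 - \|y\|^2) }} = e^{i\theta(x,y)} \cosh d(x,y), \qquad |\theta(x,y)| < \frac{\pi}{2}.
\]
The matrices $( a(x_i,x_j) )$ are exactly the members of $\cN \cap \cL_1$. The \emph{Cartan argument}
\[
\Theta(x,y,z) := \theta(x,y) + \theta(y,z) + \theta(z,x)
\]
is a continuous alternating cocycle, invariant under holomorphic isometries. Note that $\Theta(0,x,y) = \theta(x,y)$.

We need one standard consequence of van Est's theorem \cite[Chapter~III]{Guichardet}. On the complex hyperbolic plane, the continuous invariant real functions of several points compute the continuous cohomology of $PU(1,2)$, and in degree two this is spanned by $\Theta$. Any two points are exchanged by a holomorphic isometry, so there is no non-zero invariant alternating $1$-cochain. Hence every continuous invariant alternating $2$-cocycle is a multiple of $\Theta$. The same then holds on $X$, since any three points can be moved into a fixed complex hyperbolic plane.

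\begin{proof}[Proof of Theorem~\ref{TB}]
Let $\Phi$ be continuous and equivariant. The holomorphic isometries act transitively on pairs of points at a given distance, so $g$ exists, is continuous and has $g(1) = 1$. The pullback of $\Theta$ is a continuous invariant alternating cocycle, so it equals $\tau\Theta$ for some $\tau \in \R$. Evaluating it at $(0,x,y)$ gives
\[
\theta(\Phi x, \Phi y) = \tau \theta(x,y) + \beta(x) - \beta(y), \qquad \text{where } \beta(x) := \theta(\Phi x, \Phi 0).
\]
Thus the kernel
\[
K(x,y) := e^{i\tau\theta(x,y)} g\bigl( |a(x,y)| \bigr)
\]
agrees with $a(\Phi x, \Phi y)$ up to conjugation by phases, and so has one positive square. By Proposition~\ref{Pone}, $g$ is admissible for $u^\tau$ and $\iota(g) = 1$. This is (1) if $\tau = 0$, and (2) otherwise.

Conversely, let $(\tau,g)$ be as in the theorem. By Proposition~\ref{Pone}, $K$ has one positive square. As $K(0,0) = 1$, the Schur complement $K(x,0) K(0,y) - K(x,y)$ is a continuous positive semidefinite kernel. It therefore equals $\langle v(x), v(y) \rangle$ for a continuous map $v : X \to \ell^2$. The number $K(x,0)$ is real and at least $1$, and we set $\Phi(x) := v(x)/K(x,0)$. Then $\Phi$ maps $X$ into $X$ and $a(\Phi x, \Phi y) = K(x,y)$, so distances and Cartan arguments transform as required.

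A holomorphic isometry $\gamma$ changes $\theta$ by a coboundary, and hence changes $K$ only by conjugation with phases. So there are lifts of the points $\Phi(\gamma x)$ with the same Gram kernel as the lifts of the points $\Phi(x)$. The two families have the same closed span, which contains a positive vector. The correspondence between them extends to a linear automorphism of this span preserving the form, and we extend it by the identity on the orthogonal complement. This gives $\gamma'$.
\end{proof}

\section{Forms with several positive squares}\label{S5}

When $p \geq 2$, every $2 \times 2$ Hermitian matrix with diagonal entries at least $1$ lies in $\cM_p$. We exploit this with a second replication. It uses the block matrices of \cite[Lemma~2.1]{BGKP-N}.

\begin{proof}[Proof of Theorem~\ref{TC}]
Suppose $\ind_p k < \infty$. Let $z$, $\eta$, $\eta' \in \F$, choose $\delta > \max\{ |\eta|, |\eta'| \}$ and $a \geq 1 + 2\delta$, and put
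\[
B := \begin{bmatrix} a & z \\ \overline{z} & a \end{bmatrix}, \qquad
P := \begin{bmatrix} \delta & \eta \\ \overline{\eta} & \delta \end{bmatrix}, \qquad
P' := \begin{bmatrix} \delta & \eta' \\ \overline{\eta'} & \delta \end{bmatrix}.
\]
Write $\Delta(Y) := k[Y] - k[Y - P']$. Applying Lemma~\ref{Lrep}(2) to the matrix $R_2$ of \eqref{Erep} and to $J_2 \otimes P'$ gives
\[
\begin{bmatrix} \Delta(B-P) & \Delta(B) \\ \Delta(B) & \Delta(B-P) \end{bmatrix} \succeq 0,
\qquad \text{so} \qquad \Delta(B-P) - \Delta(B) \succeq 0.
\]
Let $b(a) := k(a) - k(a-\delta) \succeq 0$. The diagonal blocks of the last matrix equal $b(a-\delta) - b(a)$, which is therefore positive semidefinite. By \eqref{E2x2},
\[
\| k(z) - k(z-\eta) - k(z-\eta') + k(z-\eta-\eta') \| \leq \| b(a-\delta) - b(a) \|.
\]
The left side does not depend on $a$. The sequence $b(a + n\delta)$ is non-increasing and bounded below, so the right side tends to zero along it. Hence $\Lambda := k - k(0)$ is additive. As $\Delta(B) \succeq 0$, we also have $\| \Lambda(\eta') \| \leq \| b(a) \|$ for $|\eta'| < \delta$, so $\Lambda$ is real linear. Finally, if $Q \succeq 0$ and $t$ is large, then $\Lambda[Q] = k[tJ] - k[tJ - Q] \succeq 0$. This proves (2).

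Now assume (2). Since $\Lambda( x_i \overline{x_j} )$ is real bilinear in $x_i$ and $x_j$, the rank of $\Lambda[xx^*]$ is at most $d \dim_\R \F$. As $\Lambda[xx^* - Q] \preceq \Lambda[xx^*]$ for $Q \succeq 0$, the index $m := \ind \Lambda$ is finite. By Lemma~\ref{Lrep}(1), scaling and continuity, $n_+( \Lambda[xx^*] ) \leq m$ for every vector $x$. Each $A \in \cL_p$ is a sum of $p$ matrices $xx^*$ minus a positive semidefinite matrix. Therefore $\ind_p k \leq n_+( k(0) ) + pm$.

For the reverse inequality, choose $xx^* - Q \in \cL_1$ attaining $\ind \Lambda$, so that $n_+( \Lambda[xx^*] ) = m$. Let $Y := (xx^*)^{\oplus p}$. The matrix
\[
B := \begin{bmatrix} Y & -Y \\ -Y & Y \end{bmatrix}
\]
lies in $\cM_p$, and $k[B]$ is congruent to $( J \otimes k(0) ) \oplus \Lambda[Y]$. This has $n_+( k(0) ) + pm$ positive eigenvalues, and Lemma~\ref{Lrep}(1) gives the index formula.

Lastly, $f : \F \to \F$ preserves $\cL_p$ if and only if $f(1) = 1$ and $\ind_p f \leq p$. Counting eigenvalues over $\F$, the second condition says that $f = f(0) + \Lambda$ as in (2), with $\bone_{f(0) > 0} + p \ind \Lambda \leq p$. So either $\Lambda = 0$, or $\ind \Lambda = 1$ and $f(0) \leq 0$. By Theorem~\ref{TA} and \eqref{Equatind}, the real-linear maps of index one are the positive multiples of the automorphisms of $\F$. The normalization $f(1) = 1$ gives the stated form.
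\end{proof}

\appendix

\section{A gamma integral for symmetric powers}

The following formula is a classical operator-valued version of the gamma integral on a symmetric cone; see \cite[Chapter~VII]{FK} for the general theory. We include the short proof of the case used in Lemma~\ref{Lpowers}. Here $\pi_\ell(Z)$ is the $\ell$th symmetric power of $Z \in M_2(\C)$, and $\adj S$ is the adjugate of $S$.

\begin{lemma}\label{Lgamma}
Let $\ell \geq 0$ and $\kappa > \ell + 1$. There is a constant $c > 0$ such that
\[
\int_{S \succ 0} e^{-\tr(SZ)} (\det S)^{\kappa - \ell - 2} \, \pi_\ell(\adj S) \, dS = c \, (\det Z)^{-\kappa} \pi_\ell(Z)
\]
whenever $Z \in M_2(\C)$ and $Z + Z^* \succ 0$. Here $dS$ is Lebesgue measure on the $2 \times 2$ Hermitian matrices, and the power of $\det Z$ is the holomorphic branch that equals $1$ at $Z = I$.
\end{lemma}

\begin{proof}
The integral converges because $\kappa - \ell - 2 > -1$. At $Z = I$ it is positive definite and commutes with $\pi_\ell(SU(2))$, so it equals $cI$ with $c > 0$, by Schur's lemma.

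For $Z \succ 0$, substitute $S = Z^{-1/2} T Z^{-1/2}$. Then
\[
dS = (\det Z)^{-2} \, dT, \qquad \det S = \frac{\det T}{\det Z}, \qquad \adj S = \frac{Z^{1/2} (\adj T) Z^{1/2}}{\det Z}.
\]
As $\pi_\ell$ is multiplicative and homogeneous of degree $\ell$, the formula follows for such $Z$. Both sides are holomorphic on the convex domain $Z + Z^* \succ 0$, and the positive definite matrices form a set of uniqueness there.
\end{proof}

The quaternions with positive real part form a convex subset of this domain on which $\det z = |z|^2$. On that set the chosen branch is therefore the positive one, as required in \eqref{Edet}.

\begin{thebibliography}{99}

\bibitem{BGKP-N}
A.~Belton, D.~Guillot, A.~Khare and M.~Putinar,
\emph{Negativity-preserving transforms of tuples of symmetric matrices},
arXiv preprint, October 2023; version of February 2026.

\bibitem{BGKP-L}
A.~Belton, D.~Guillot, A.~Khare and M.~Putinar,
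\emph{Distance preservers for Lobachevsky space},
arXiv:2608.22568 (2026).

\bibitem{Duchesne}
B.~Duchesne,
\emph{Representations of infinite dimension orthogonal groups of quadratic forms with finite index},
arXiv preprint (2019).

\bibitem{FH}
J.~Faraut and K.~Harzallah,
\emph{Distances hilbertiennes invariantes sur un espace homog\`ene},
Ann. Inst. Fourier \textbf{24} (1974), no.~3, 171--217.

\bibitem{FK}
J.~Faraut and A.~Kor\'anyi,
\emph{Analysis on symmetric cones},
Oxford University Press, 1994.

\bibitem{Guichardet}
A.~Guichardet,
\emph{Cohomologie des groupes topologiques et des alg\`ebres de Lie},
CEDIC, Paris, 1980.

\bibitem{Herz}
C.~S. Herz,
\emph{Fonctions op\'erant sur les fonctions d\'efinies-positives},
Ann. Inst. Fourier \textbf{13} (1963), 161--180.

\bibitem{Kostant}
B.~Kostant,
\emph{On the existence and irreducibility of certain series of representations},
Bull. Amer. Math. Soc. \textbf{75} (1969), 627--642.

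\bibitem{Krein}
M.~G. Krein,
\emph{Screw lines in infinite-dimensional Lobachevsky space and Lorentz transformations} (Russian),
Uspekhi Mat. Nauk \textbf{3} (1948), no.~3, 158--160.

\bibitem{Monod}
N.~Monod,
\emph{Notes on functions of hyperbolic type},
Bull. Belg. Math. Soc. Simon Stevin \textbf{27} (2020), 167--202.

\bibitem{MP}
N.~Monod and P.~Py,
\emph{Self-representations of the M\"obius group},
Ann. H. Lebesgue \textbf{2} (2019), 259--280.

\bibitem{Olshanski}
G.~I. Olshanski,
\emph{Unitary representations of the infinite-dimensional classical groups $U(p,\infty)$, $SO_0(p,\infty)$, $Sp(p,\infty)$ and the corresponding motion groups},
Funct. Anal. Appl. \textbf{12} (1978), 185--195.

\bibitem{Rudin}
W.~Rudin,
\emph{Positive definite sequences and absolutely monotonic functions},
Duke Math. J. \textbf{26} (1959), 617--622.

\bibitem{Sch38}
I.~J. Schoenberg,
\emph{Metric spaces and completely monotone functions},
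Ann. of Math. \textbf{39} (1938), 811--841.

\bibitem{Sch42}
I.~J. Schoenberg,
\emph{Positive definite functions on spheres},
Duke Math. J. \textbf{9} (1942), 96--108.

\bibitem{Widder}
D.~V. Widder,
\emph{Necessary and sufficient conditions for the representation of a function by a doubly infinite Laplace integral},
Bull. Amer. Math. Soc. \textbf{40} (1934), 321--326.

\bibitem{Zhang}
F.~Zhang,
\emph{Quaternions and matrices of quaternions},
Linear Algebra Appl. \textbf{251} (1997), 21--57.

\end{thebibliography}

\end{document}
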